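\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, bbm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def \Vec{\operatorname{Vec}}
\def \HH{\operatorname{H}}
\def \R{\mathcal{R}}
\def \Z{\mathbb{Z}}
\def \kk{\mathbbm{k}}
\def \w{\omega}
\def \ba{\mathbf{a}}
\def \bb{\mathbf{b}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On normalized 3-cocycles of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Huang, Liu and Ye for the normalized 3-cocycles on a finite abelian group, using only factor sets of group extensions. As an application, we recover the braidings on linear Gr-categories.
\end{abstract}

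\maketitle

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic zero. We write $\mu_m\subset\kk^*$ for the group of $m$-th roots of unity, $\zeta_m$ for a fixed generator of $\mu_m$, and $(m_1,\dots,m_r)$ for a greatest common divisor. Modules are written multiplicatively, and groups act trivially on $\kk^*$ and $\mu_m$. All cochains are normalized, that is, equal to $1$ as soon as one argument is $1$. Our general references are \cite{brown} for cohomology and \cite{js} for tensor categories.

The linear Gr-category $\Vec_G^\w$ is the category of finite-dimensional $G$-graded vector spaces, with associator given by a 3-cocycle $\w\in Z^3(G,\kk^*)$. To compute in these categories one needs an actual cocycle in each cohomology class. For every finite abelian group $G$, Huang, Liu and Ye \cite[Proposition 3.1]{hly} wrote down a family containing exactly one cocycle from each class, and they used it to list the braidings. The cyclic groups, the Klein group and the products of two cyclic groups had been treated in \cite{js}, \cite{bct} and \cite{hly2}, respectively. Cocycles of the same three types occur in the thesis of de Wild Propitius \cite{dwp}.

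Two kinds of proof are in the literature. The first transports cocycles along an explicit chain map from the bar resolution to a tensor product of periodic resolutions. This is the method of \cite{hly}, extended to all degrees by Huang, Wan and Ye \cite{hwy}. The second is shorter. It obtains the third (co)homology group from that of cyclic groups by the K\"unneth formula, and then tests the proposed cocycles against explicit 3-cycles or numerical invariants; see Neshveyev and Yamashita \cite[Appendix]{ny}, Zaletel \cite[Section VI]{zal} and Deng \cite[Section 4]{deng}.

The proof below needs no resolution, no K\"unneth formula, no cycles and no count of cohomology classes. We regard a 3-cocycle on $G=H\times\langle g\rangle$ as the factor set of a group extension of $G$. In that group the suitably normalized lifts of $g$ are all conjugate. The existence and the uniqueness of the normal form both follow from this one fact, and the formula appears as the factor set of a section, so it does not have to be guessed.

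The ingredients are classical. Lemma \ref{shift} is dimension shifting \cite[III.7]{brown}. Lemma \ref{lifts} is a variant of Hilbert's Theorem 90, and we apply it through the Frattini argument. Lemma \ref{central} is a case of Schreier's description of extensions by generators and relations \cite{schreier}; analogues of that description in higher degrees were studied by Takahashi \cite{tak} and Tannaka \cite{tan}. The abstract isomorphism in Proposition \ref{split} is also known, as a consequence of the K\"unneth formula. Only the argument that combines these ingredients is, to our knowledge, new.

Section 2 shows how to split off a cyclic direct factor. Section 3 deduces the formulae for the 3-cocycles by induction, and Section 4 determines the braidings.

\section{Factor sets and a cyclic direct factor}
The proof quotes a single result, the dictionary between 2-cocycles and extensions \cite[IV.3]{brown}. Let $M$ be a $G$-module and $1\to M\to E\to G\to 1$ an extension in which conjugation induces the given action. A \emph{section} is a choice of a lift $\sigma(y)\in E$ of each $y\in G$, with $\sigma(1)=1$. Its \emph{factor set} $\Omega$ is defined by
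\[ \sigma(y)\sigma(z)=\Omega(y,z)\,\sigma(yz). \]
Every $\Omega\in Z^2(G,M)$ arises from some $E$ and $\sigma$. Replacing $\sigma(y)$ by $\Phi(y)\sigma(y)$, where $\Phi\colon G\to M$, multiplies $\Omega$ by the coboundary $\delta\Phi$. So the factor sets of the sections of $E$ form exactly one cohomology class.

\subsection{Lowering the degree}
For a group $G$, let $Q_G$ be the group of functions $f\colon G\to\kk^*$ with $f(1)=1$. It is a $G$-module under
\[ ({}^y\!f)(x)=f(xy)/f(y). \]
Note that the characters of $G$ are fixed by this action.

\begin{lemma}\label{shift}
The rule $\Omega(y,z)=\w(-,y,z)$ identifies $Z^3(G,\kk^*)$ with $Z^2(G,Q_G)$, and $\HH^3(G,\kk^*)$ with $\HH^2(G,Q_G)$.
\end{lemma}

\begin{proof}
A $(k+1)$-cochain with values in $\kk^*$, viewed as a function of its first argument, is the same thing as a $k$-cochain with values in $Q_G$. Evaluated at $x$, the 2-cocycle identity ${}^y\Omega(z,v)\,\Omega(y,zv)=\Omega(y,z)\,\Omega(yz,v)$ becomes the 3-cocycle identity
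\[ \frac{\w(xy,z,v)}{\w(y,z,v)}\,\w(x,y,zv)=\w(x,y,z)\,\w(x,yz,v). \]
Likewise, if $\Phi(y)=\phi(-,y)$, then
\[ \delta\Phi(y,z)(x)=\frac{\phi(xy,z)\,\phi(x,y)}{\phi(y,z)\,\phi(x,yz)}=\delta\phi(x,y,z)^{-1}. \qedhere \]
\end{proof}

\subsection{A cyclic direct factor}
Let $G=H\times\langle g\rangle$, where $g$ has order $m\geq2$. Write each $x\in G$ as $\bar x g^{u(x)}$ with $\bar x\in H$ and $0\leq u(x)<m$. The \emph{carry}
\begin{equation}\label{carry}
c(y,z)=\Big\lfloor\frac{u(y)+u(z)}{m}\Big\rfloor=\frac{u(y)+u(z)-u(yz)}{m}
\end{equation}
is an integer-valued 2-cocycle, as the last expression shows.

We identify $\xi\in\mu_m$ with the character $x\mapsto\xi^{u(x)}$, and $f\in Q_H$ with the function $x\mapsto f(\bar x)$. Thus $\mu_m$ and $Q_H$ are submodules of $Q_G$ with trivial intersection. We put
\[ B=\mu_m\times Q_H\subseteq Q_G. \]
In any extension $E$ of $G$ by $Q_G$, the subgroup $\mu_m$ is central. Call a lift $e\in E$ of $g$ \emph{good} if $e^m\in\mu_m$.

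\begin{lemma}\label{lifts}
Let $E$ be an extension of $G$ by $Q_G$.
\begin{enumerate}
\item An element of $Q_G$ commutes with a lift of $g$ if and only if it lies in $B$.
\item Good lifts exist, and any two are conjugate by an element of $Q_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition ${}^g\!f=f$ reads $f(xg)=f(x)f(g)$. Equivalently, $f(hg^i)=f(h)f(g)^i$ for all $h\in H$ and $i\geq0$. This forces $f(g)^m=1$, so it says precisely that $f\in B$.

(2) For any lift $e$ of $g$ and any $f\in Q_G$ we have
\[ (fe)^m=N(f)\,e^m,\qquad\text{where}\quad N(f)(x)=\prod_{i=0}^{m-1}\frac{f(xg^i)}{f(g^i)}. \]
Clearly $N(f)\in Q_H$. Every element of $Q_H$ occurs, because $N(f)|_H=f|_H$ when $f$ equals $1$ outside $H$. Since $e^m\in\mu_m\times Q_H$ by (1), some $fe$ is good.

If $e$ and $fe$ are both good, then $N(f)\in\mu_m\cap Q_H=1$. So $\prod_{i=0}^{m-1} f(xg^i)$ is a constant, which we write as $\lambda^m$ with $\lambda\in\kk^*$. Then $f/\lambda$ has product $1$ over each coset of $\langle g\rangle$, and therefore
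\[ F(hg^i)=\prod_{j=0}^{i-1}\frac{f(hg^j)}{\lambda}\qquad(h\in H,\ i\geq0) \]
is a well-defined element of $Q_G$. It satisfies $F(xg)/F(x)=f(x)/\lambda$ and $F(g)=1/\lambda$. Hence ${}^g\!F/F=f$, that is, $F^{-1}eF=fe$.
\end{proof}

\begin{proposition}\label{split}
The formula
\begin{equation}\label{step}
\w(x,y,z)=\alpha(\bar x,\bar y,\bar z)\,\Big(\beta(\bar y,\bar z)\,\xi^{c(y,z)}\Big)^{u(x)}
\end{equation}
sends $(\alpha,\beta,\xi)\in Z^3(H,\kk^*)\times Z^2(H,\mu_m)\times\mu_m$ to a $3$-cocycle on $G$, and induces an isomorphism
\[ \HH^3(H,\kk^*)\times\HH^2(H,\mu_m)\times\mu_m\;\cong\;\HH^3(G,\kk^*). \]
\end{proposition}

\begin{proof}
By Lemma \ref{shift}, a pair $(\alpha,\beta)$ is the same as a cocycle $\Gamma\in Z^2(H,B)$, and \eqref{step} becomes
\begin{equation}\label{step2}
\Omega(y,z)=\Gamma(\bar y,\bar z)\,\xi^{c(y,z)}.
\end{equation}
Both factors are 2-cocycles on $G$, and the first is a coboundary if $\Gamma$ is one. So we have a homomorphism $\HH^2(H,B)\times\mu_m\to\HH^2(G,Q_G)$, and we must show that it is bijective.

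\emph{Surjectivity.} Let $E$ be an extension of $G$ by $Q_G$. Choose a good lift $e$ and put $\xi=e^m$. For any $v\in E$ the lift $vev^{-1}$ of $g$ is again good, so it equals $F^{-1}eF$ for some $F\in Q_G$. Then $Fv$ commutes with $e$. We can therefore choose a section $\sigma$ over $H$ whose values commute with $e$. Its factor set $\Gamma$ takes values in $B$, by Lemma \ref{lifts}(1). The section $x\mapsto\sigma(\bar x)e^{u(x)}$ over $G$ then has the factor set \eqref{step2}.

\emph{Injectivity.} Let $\sigma\colon G\to E$ be a section with factor set \eqref{step2}, and put $e=\sigma(g)$. By \eqref{step2}, $e$ commutes with $\sigma(H)$ and $e^m=\xi$. If $\Omega$ is a coboundary, then $E$ has a section $\tau$ that is a homomorphism. The lifts $\tau(g)$ and $e$ are both good, so after conjugating $\tau$ by an element of $Q_G$ we may assume that $\tau(g)=e$. Then $\xi=\tau(g)^m=1$. Moreover, for $h\in H$ the element $\Phi(h)=\sigma(h)\tau(h)^{-1}$ commutes with $e$, so it lies in $B$. Thus $\Gamma=\delta\Phi$ is trivial in $\HH^2(H,B)$.
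\end{proof}

\subsection{Central extensions}
For the rest of the paper, $G=\Z_{m_1}\times\cdots\times\Z_{m_n}$ with generators $g_1,\dots,g_n$. No divisibility among the $m_s$ is assumed. Trivial factors contribute nothing to the formulae, so we take all $m_s\geq2$. We write $x=g_1^{x_1}\cdots g_n^{x_n}$ with $0\leq x_s<m_s$, and we let $c_s(y,z)=\lfloor (y_s+z_s)/m_s\rfloor$ be the carry in the $s$-th factor.

\begin{lemma}\label{central}
For any $m\geq1$, each class in $\HH^2(G,\mu_m)$ contains exactly one of the cocycles
\[ \beta_{\bb}(y,z)=\prod_{s}\zeta_m^{\,b_sc_s(y,z)}\prod_{r<s}\zeta_{(m_r,m_s,m)}^{-b_{rs}z_ry_s}, \]
where $0\leq b_s<(m_s,m)$ and $0\leq b_{rs}<(m_r,m_s,m)$.
\end{lemma}

\begin{proof}
Each $\beta_{\bb}$ is a product of carry cocycles and bicharacters, hence a cocycle. Given a central extension of $G$ by $\mu_m$, we claim that there is exactly one $\bb$ in the stated range for which some lifts $e_s$ of the $g_s$ satisfy
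\begin{equation}\label{rel}
e_s^{m_s}=\zeta_m^{\,b_s},\qquad e_se_r=\zeta_{(m_r,m_s,m)}^{-b_{rs}}\,e_re_s\quad(r<s).
\end{equation}
Indeed, changing $e_s$ multiplies $e_s^{m_s}$ by an arbitrary power of $\zeta_m^{m_s}$, that is, by an arbitrary power of $\zeta_m^{(m_s,m)}$. The commutator of $e_r$ and $e_s$ lies in $\mu_m$ and does not depend on the lifts. Its order also divides $m_r$ and $m_s$, because $e_r^{m_r}$ and $e_s^{m_s}$ are central. This proves the claim.

Sorting a product by means of \eqref{rel} shows that the section $y\mapsto e_1^{y_1}\cdots e_n^{y_n}$ has factor set $\beta_{\bb}$. Conversely, if a section $\sigma$ has factor set $\beta_{\bb}$, then the lifts $\sigma(g_s)$ satisfy \eqref{rel}. So exactly one $\beta_{\bb}$ is a factor set of the extension.
\end{proof}

\section{Associators and normalized 3-cocycles}
\subsection{Associators}
The simple $G$-graded spaces $V_x$ satisfy $V_x\otimes V_y=V_{xy}$, so an associator is a family of nonzero scalars $\w(x,y,z)$. With trivial unit constraints, the axioms of a monoidal category amount to $\w\in Z^3(G,\kk^*)$. Twisting by a tensor structure on the identity functor multiplies $\w$ by a coboundary. Listing the monoidal structures up to such twists thus means choosing one cocycle in each class.

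\subsection{The formulae}
Let $A$ be the set of families of integers $\ba=(a_t,a_{st},a_{rst})$, with indices $r<s<t$ taken from $\{1,\dots,n\}$, such that
\[ 0\leq a_t<m_t,\qquad 0\leq a_{st}<(m_s,m_t),\qquad 0\leq a_{rst}<(m_r,m_s,m_t). \]
For $\ba\in A$ put
\begin{equation}\label{omega}
\w_{\ba}(x,y,z)=\prod_{t}\zeta_{m_t}^{\,a_tx_tc_t(y,z)}\prod_{s<t}\zeta_{m_t}^{\,a_{st}x_tc_s(y,z)}\prod_{r<s<t}\zeta_{(m_r,m_s,m_t)}^{-a_{rst}z_ry_sx_t}.
\end{equation}

\begin{theorem}[{\cite[Proposition 3.1]{hly}}]\label{main}
Each $\w_{\ba}$ is a normalized $3$-cocycle on $G$, and every normalized $3$-cocycle on $G$ is cohomologous to $\w_{\ba}$ for exactly one $\ba\in A$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $H=\langle g_1,\dots,g_{n-1}\rangle$, $g=g_n$ and $m=m_n$. Split $\ba$ into three parts: the family $\ba'$ of entries not involving the index $n$, the family $\bb$ with $b_s=a_{sn}$ and $b_{rs}=a_{rsn}$, and the entry $a_n$. Collecting the factors with $t=n$ in \eqref{omega} gives
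\[ \w_{\ba}(x,y,z)=\w_{\ba'}(\bar x,\bar y,\bar z)\,\Big(\beta_{\bb}(\bar y,\bar z)\,\zeta_m^{\,a_nc_n(y,z)}\Big)^{x_n}, \]
which has the form \eqref{step}. As $\ba$ varies, $\w_{\ba'}$ represents each class of $\HH^3(H,\kk^*)$ once by induction, $\beta_{\bb}$ represents each class of $\HH^2(H,\mu_m)$ once by Lemma \ref{central}, and $\zeta_m^{a_n}$ runs once through $\mu_m$. The three parts vary independently, so Proposition \ref{split} finishes the proof.
\end{proof}

\section{Braidings on linear Gr-categories}
\subsection{The hexagon equations}
A braiding on $\Vec_G^\w$ acts on $V_x\otimes V_y$ by a scalar $\R(x,y)\in\kk^*$. The two hexagon axioms, equations (4.1) and (4.2) of \cite{hly}, can be written together as
\begin{equation}\label{hex}
\frac{\R(x,y)\R(x,z)}{\R(x,yz)}=\theta_x(y,z)=\frac{\R(yz,x)}{\R(y,x)\R(z,x)},
\end{equation}
where
\[ \theta_x(y,z)=\frac{\w(x,y,z)\,\w(y,z,x)}{\w(y,x,z)}. \]
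A solution $\R$ is called a \emph{quasi-bicharacter} with respect to $\w$. By Theorem \ref{main} it is enough to consider $\w=\w_{\ba}$.

\subsection{The solutions}
We follow the computation in \cite{hly}, shortened by an observation that treats both hexagons and both implications at once.

\begin{lemma}\label{onevar}
Let $\lambda_1,\dots,\lambda_n\in\kk^*$. A function $f\colon G\to\kk^*$ satisfies
\[ \frac{f(y)f(z)}{f(yz)}=\prod_s\lambda_s^{c_s(y,z)}\qquad\text{for all }y,z\in G \]
if and only if $f(y)=\prod_sf(g_s)^{y_s}$ for all $y$ and $f(g_s)^{m_s}=\lambda_s$ for all $s$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{carry}. Conversely, the equation gives $f(yz)=f(y)f(z)$ whenever no carry occurs, and this yields the product formula. The pair $(y,z)=(g_s^{m_s-1},g_s)$ then gives $f(g_s)^{m_s}=\lambda_s$.
\end{proof}

\begin{proposition}[{\cite[Proposition 4.1]{hly}}]\label{braid}
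Let $\ba\in A$, and let $r_{ij}\in\kk^*$ for $1\leq i,j\leq n$. A quasi-bicharacter $\R$ with respect to $\w_{\ba}$ with $\R(g_i,g_j)=r_{ij}$ exists if and only if
\begin{gather*}
a_{rst}=0\quad(r<s<t),\qquad\qquad r_{ii}^{m_i}=\zeta_{m_i}^{a_i}=\zeta_{m_i}^{-a_i}\quad(1\leq i\leq n),\\
r_{ij}^{m_i}=\zeta_{m_j}^{-a_{ij}},\qquad r_{ji}^{m_i}=\zeta_{m_j}^{a_{ij}},\qquad r_{ij}^{m_j}=r_{ji}^{m_j}=1\quad(i<j).
\end{gather*}
It is then unique, and $\R(x,y)=\prod_{i,j}r_{ij}^{x_iy_j}$.
\end{proposition}

\begin{proof}
If \eqref{hex} has a solution, then $\theta_x(y,z)$ is symmetric in $y$ and $z$. For $r<s<t$, formula \eqref{omega} gives $\theta_{g_r}(g_s,g_t)=1$ and $\theta_{g_r}(g_t,g_s)=\zeta_{(m_r,m_s,m_t)}^{-a_{rst}}$. So the conditions $a_{rst}=0$ are necessary, and we assume them from here on.

Now $\w_{\ba}$ is symmetric in its last two arguments, and hence
\[ \theta_x(y,z)=\w_{\ba}(x,y,z)=\prod_s\psi_s(x)^{c_s(y,z)},\qquad\text{where}\quad\psi_s(x)=\zeta_{m_s}^{a_sx_s}\prod_{t>s}\zeta_{m_t}^{a_{st}x_t}. \]
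Apply Lemma \ref{onevar} to $\R(x,-)$ and to $\R(-,x)^{-1}$. It shows that \eqref{hex} holds if and only if $\R(x,y)=\prod_{i,j}\R(g_i,g_j)^{x_iy_j}$ and
\[ \R(x,g_s)^{m_s}=\psi_s(x)=\R(g_s,x)^{-m_s}\qquad\text{for all $x$ and $s$}. \]
Given the product formula for $\R$, each of these three functions of $x$ has the form $\prod_t\kappa_t^{x_t}$ with constants $\kappa_t$, so it suffices to compare them at $x=g_t$. We obtain $r_{ts}^{m_s}=\psi_s(g_t)=r_{st}^{-m_s}$. The cases $t=s$, $t>s$ and $t<s$ are exactly the stated conditions.
\end{proof}

The conditions on $r_{ji}$ are written here as they are derived in the proof in \cite{hly}; the statement there has a misprint in the indices. They force $a_{ij}=0$. Indeed, $r_{ji}=\zeta_{m_j}^k$ for some $k$, so $a_{ij}\equiv km_i \pmod{m_j}$ and $(m_i,m_j)$ divides $a_{ij}$. Thus only the first product in \eqref{omega} survives in a braided category, in agreement with Quinn's formula as presented in \cite{braunling}.

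\end{document}
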